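# Heterogeneous decay of metastable phase on various centers: solution with uniform error bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nucleation on competing sorts of heterogeneous centers after an instantaneous creation of supersaturation is studied. The numbers of droplets are found with error bounds valid for all activity spectra at once, whether discrete, continuous or mixed. The error of the known mono-disperse solution, estimated earlier at 2%, is shown to exceed 5% in some systems. Under the same assumptions an explicit formula with an error below 0.14% is obtained. When the sorts respond to the supersaturation with arbitrarily different strength, a chain of algebraic equations still gives an error below 1.8%. Any higher accuracy is reached by iterations with explicit bounds. All estimates are proved analytically.

This paper takes up the problem treated by V. Kurasov in [1, 2]. The physical justification of the condensation equations is given in [1]. Everything else that is needed is derived below.

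## 1 Algebraic solution for an arbitrary set of centers

With one sort of centers, a poor approximation for the vapor consumption does little harm: it is poor only when the centers are exhausted, and then the number of droplets is known. With several sorts this protection is lost, because the droplets of an exhausted sort stop the nucleation on all the others. An error estimate must therefore cover every distribution of activities.

The iteration method goes back to Kuni and Grinin [3]. Heterogeneous nucleation competing with the homogeneous process was treated in [4]. For several sorts, the main result of [2] is a mono-disperse solution, whose error of 0.02 is inferred from the pseudo homogeneous case.

The closest other results are [5, 6]. In [5] the size spectra are cut off sharply, and their lengths are found one after another. In [6] the exhaustion of centers is included from the first iteration onward. Both ideas are used here. The same is true of the observation, made in these papers, that the consumption grows with a power between 3 and 4. Numerical tests for one and two sorts are given in [7]. I have found no earlier error bound proved uniformly in the spectrum.

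Such bounds are the subject of this paper. The main results are (14), for arbitrary sorts, and (25)–(27), which give much higher accuracy in the setting of [2].

### 1.1 Condensation equations

Let the sort $s$ have $\eta_s$ centers, a spectrum amplitude $f_s$ and a sensitivity $\Gamma_s>0$ of the nucleation rate to the supersaturation. The size $z$ of the largest droplet serves as time. The fall $g$ of the supersaturation and the fractions $\theta_s$ of free centers satisfy [1]

$$
g(z)=\sum_s f_s\int_0^z (z-x)^3e^{-\Gamma_s g/\Phi_*}\theta_s\,dx,\qquad
\theta_s(z)=\exp\Big(-k_s\int_0^z e^{-\Gamma_s g/\Phi_*}dx\Big). \tag{1}
$$

Here $k_s=f_sn_\infty/\eta_s$, $\Phi_*$ is the initial supersaturation, and $n_\infty$ is the density of the saturated vapor.

Sorts with equal $\Gamma$ will be called a class. Number the classes so that $\Gamma_1>\dots>\Gamma_m$, and put

$$
\gamma_j=\frac1{R_j}=\frac{\Gamma_j}{\Gamma_1},\qquad G=\frac{\Gamma_1g}{\Phi_*},\qquad a_s=\frac{\Gamma_1\eta_s}{\Phi_*n_\infty}.
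$$

The final solution of [2] and its continuous spectrum both correspond to one class. A class is described by

$$
M_j(v)=\sum_{s\in j}a_s(1-e^{-k_sv}),\qquad M=\sum_jM_j\not\equiv0 . \tag{2}
$$

The sum over $s$ may be replaced by any convergent integral over activities. One may also add a positive constant (centers activated at once) and a positive linear term (homogeneous nucleation). For example, the flat spectrum of [2] has $M'(v)=(1-e^{-\alpha v})/(\alpha v)$ with a parameter $\alpha>0$. In all cases $M_j$ is nonnegative, nondecreasing and concave.

Define

$$
I[n](z)=3\int_0^z(z-x)^2n(x)\,dx=\int_0^z(z-x)^3\,dn(x). \tag{3}
$$

The second form is used for nondecreasing $n$, and $dn$ includes the mass $n(0)$ at the origin. Then (1) becomes

$$
G=T[G],\qquad T[F]=I\Big[\sum_jM_j(u_j[F])\Big],\qquad u_j[F](x)=\int_0^xe^{-\gamma_jF}dx' . \tag{4}
$$

Write $u_j=u_j[G]$, and call $U_j=u_j(\infty)$ the length of the spectrum. The number of droplets on a sort of the class $j$ is

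$$
N_s(z)=\eta_s\big(1-e^{-k_su_j(z)}\big). \tag{5}
$$

If $u_j$ is multiplied by $r$, then by concavity $N_s$ is multiplied by a factor between $1$ and $r$. Hence **a bound for the relative error of $u_j$ also bounds the relative error of every $N_s$ in the class**.

The operator $T$ reverses inequalities. So the iterations $G_0=0$, $G_{n+1}=T[G_n]$ of [6] enclose any continuous solution:

$$
G_0\le G_2\le\dots\le G\le\dots\le G_3\le G_1=I[M]. \tag{6}
$$

Existence and uniqueness of the solution are shown in Section 2.3. For discrete sorts,

$$
G_1=\sum_sa_sp_{k_s},\qquad p_k(z)=z^3-\frac{3z^2}{k}+\frac{6z}{k^2}-\frac{6(1-e^{-kz})}{k^3}. \tag{7}
$$

### 1.2 Length of the spectrum

Let $\mathcal C$ be the convex cone of functions $F=I[n]$ with $n\not\equiv0$ nonnegative, nondecreasing and concave. If $F$ is nondecreasing, then $u_j[F]$ is concave and $T[F]\in\mathcal C$. Thus $G$ and all $G_n$ with $n\ge1$ belong to $\mathcal C$.

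For $F\in\mathcal C$ the function

$$
F/z^3=3\int_0^1(1-t)^2n(tz)\,dt
$$

is positive, nondecreasing and concave. The function $F^{1/4}=z^{3/4}(F/z^3)^{1/4}$ is a geometric mean of concave functions. The function $F^{1/3}$ is the norm in $L^3(dn)$ of $(z-x)_+$, which is nonnegative and convex in $z$. Therefore

$$
\frac F{z^3}\ \text{is nondecreasing},\quad \frac F{z^4}\ \text{is nonincreasing},\quad F^{1/3}\ \text{is convex},\quad F^{1/4}\ \text{is concave}. \tag{8}
$$

The next two steps are standard in reliability theory [8]. They involve the constants

$$
A=\int_0^\infty e^{-x^4}dx\approx0.9064025,\qquad B=\int_0^\infty e^{-x^3}dx\approx0.8929795 .
$$

Let $Z$ be a random variable that exceeds $z$ with probability $e^{-F(z)}$. Its mean is $U=\int_0^\infty e^{-F}dz$. The variable $F(Z)$ is exponential with mean 1, so $\mathrm EF^{1/4}(Z)=A$ and $\mathrm EF^{1/3}(Z)=B$. Jensen's inequality and (8) give

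$$
A^4\le F(U)\le B^3,\qquad A^4\approx0.674970,\quad B^3\approx0.712073 . \tag{9}
$$

In particular, $\gamma_jG(U_j)$ lies in this narrow interval for every class of every system. Note that $B^3/A^4<K$, where $K=1.055$.

By (8), the difference $e^{-F(x)}-e^{-(Bx/U)^3}$ is first nonnegative and then nonpositive. Its total integral is zero. Hence

$$
\int_0^xe^{-F}dx'\ge\int_0^xe^{-(Bx'/L)^3}dx'\qquad\text{for all }x\text{ and all }0<L\le U. \tag{10}
$$

### 1.3 Limits of the mono-disperse approximation

In the present notation, the method of the unique length of [2] solves $L^3M(L/4)=1$ and takes $G\approx(z/L)^3$. This gives $U\approx BL$.

Take one sort with $k=8$ and $a=(1-e^{-2})^{-1}$, so that $L=1$. Formula (7) gives

$$
G_1(0.943)<1.1566\times0.5818<0.673<A^4 .
$$

By (6) and (9), $U>0.943$, so $BL/U<0.947$.

Now add a second sort with the same $\Gamma$ and with small $a$ and $k$. These strict inequalities persist, and by (5) the number of droplets on the new sort is asymptotically proportional to $U$. The mono-disperse solution underestimates this number by more than 5%. So the pseudo homogeneous case is not the worst one, and 0.02 is not a general bound.

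Neglecting the differences between the $\Gamma_j$ is a second source of error. Rescaling the integral for $U_j$ with the help of (8) gives

$$
R_j^{1/4}\le U_j/U_1\le R_j^{1/3}.
$$

A ratio $R_j=1.1$ already separates the lengths by more than 2.4%.

### 1.4 Equations for the lengths

Put $\beta=1.035$.

**A. Comparison with a sharp cut-off.** Suppose $U_j\ge L$, and choose the scale so that $L=1$. By (10),

$$
u_j(x)\ge w(x)=\int_0^xe^{-(Bx')^3}dx'.
$$

Let $\xi(v)$ be the inverse of $w$. It is convex on $[0,1)$ and is taken to be infinite for $v\ge1$. Changing the order of integration gives

$$
I[M_j(w)](\beta z)-K\,I[M_j(\min(x,\beta))](z)=\int_0^\infty d(v)\,dM_j(v),
$$

where

$$
d(v)=(\beta z-\xi(v))_+^3-K(z-v)_+^3\,\mathbf 1_{v\le\beta}.
$$

The function $\beta z-\xi(v)-K^{1/3}(z-v)$ is concave, is positive at $v=0$, and tends to $-\infty$ as $v\to1$. So $d\ge0$ up to some $v_0\in(0,1)$, and $d\le0$ afterwards. Since $M_j'$ is nonincreasing,

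$$
\int d(v)\,dM_j(v)\ge M_j'(v_0)\int d(v)\,dv .
$$

The last integral does not depend on the spectrum. With the variable $Z$ corresponding to $F=(Bz)^3$, it equals $Q/4$, where

$$
Q(z)=\beta^4z^4-\mathrm E(\beta z-Z)_+^4-K\big(z^4-(z-\beta)_+^4\big). \tag{11}
$$

The moments $m_p=\mathrm EZ^p=B^{-p}\int_0^\infty y^{p/3}e^{-y}dy$ are

$$
m_1=1,\qquad m_2\approx1.132093,\qquad m_3\approx1.404351,\qquad m_4\approx1.872467 .
$$

For $z\ge\beta$, dropping the positive part under the expectation gives

$$
\begin{aligned}
Q&\ge4\beta(\beta^2-K)z^3-6\beta^2(m_2-K)z^2+4\beta(m_3-K\beta^2)z-(m_4-K\beta^4)\\
&\ge0.0671z^3-0.4956z^2+1.1352z-0.6619\\
&=(z-1)(0.0671z^2-0.4285z+0.7067)+0.0448 .
\end{aligned}
$$

The quadratic factor has a negative discriminant, so $Q>0$. For $z\le\beta$ the ratio $Q/z^4$ is nonincreasing, so $Q>0$ there too. Returning to an arbitrary scale, one obtains

$$
I[M_j(u_j)](\beta z)\ge K\,I[M_j(\min(x,\beta L))](z)\qquad\text{for all }z,\ \text{if }U_j\ge L. \tag{12}
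$$

**B. Successive lengths.** Define $\Delta_1,\dots,\Delta_m$ in turn by

$$
\gamma_iF_i(\Delta_i)=A^4,\qquad F_i=I\Big[\sum_{j<i}M_j(\min(x,\beta\Delta_j))+\sum_{j\ge i}M_j(x)\Big]. \tag{13}
$$

This is the scheme of [5], with the level and the cut-off points chosen to make a two-sided bound possible. Each equation has one unknown and exactly one positive root.

For discrete sorts the equations are elementary. A sort that is not cut off contributes $ap_k(z)$ to $F_i$. A sort cut off at $l=\beta\Delta_j$ contributes $a[p_k(z)-e^{-kl}p_k((z-l)_+)]$.

Assume that $\Delta_j\le U_j\le\beta\Delta_j$ for all $j<i$. Since $u_j(x)\le\min(x,U_j)$ for every $j$, one has $G\le F_i$. Thus $\gamma_iG(\Delta_i)\le A^4$, and (9) gives $U_i\ge\Delta_i$. Consequently $U_j\ge U_i\ge\Delta_i$ for $j\ge i$.

Now apply (12) at $z=\Delta_i$, with $L=\Delta_j$ for $j<i$ and $L=\Delta_i$ for $j\ge i$. Summation over $j$ gives

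$$
\gamma_iG(\beta\Delta_i)\ge K\gamma_iF_i(\Delta_i)=KA^4>B^3 .
$$

By (9), $U_i\le\beta\Delta_i$. The induction is complete, and

$$
\boxed{\ \Delta_i\le U_i\le1.035\,\Delta_i\quad\text{for all }i.\ } \tag{14}
$$

Substituting $1.017\Delta_i$ into (5) therefore gives the final number of droplets of every sort with an error below 1.8%. This holds for any number of classes, any activity spectra and any ratios of the $\Gamma_j$.

## 2 Solution with higher accuracy

The first iteration $G_1$ treats the exhaustion of centers exactly, but at the initial supersaturation. It remains to control the effect of the falling supersaturation on the consumption.

Chebyshev's inequality will be used several times: for any probability weight, the mean of a product of a nondecreasing and a nonincreasing function does not exceed the product of their means.

### 2.1 Estimates for the vapor consumption

**A. Moments of the consumption.** Fix $z$ and consider the probability measure $(z-x)^3dM(x)/G_1(z)$ on $[0,z]$. Let $W(x)$ be the mass of $(x,z]$. The function

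$$
\frac{W(x)}{(z-x)^4}=\frac1{G_1(z)}\int_0^1(1-t)^3M'\big(x+t(z-x)\big)\,dt
$$

is nonincreasing.

Put $X(\omega)=\min\{x\ge0:W(x)\le\omega\}$. For $\omega$ uniform on $(0,1)$, the variable $X$ has the chosen distribution. Also $W(X(\omega))\le\omega$, with equality when $X(\omega)>0$. Hence, if $X(\omega)>0$ and $\omega'>\omega$,

$$
\frac{z-X(\omega)}{z-X(\omega')}\ge\Big(\frac\omega{\omega'}\Big)^{1/4}.
$$

It follows that

$$
\frac{G_1(X(\omega))}{G_1(z)}=\int_\omega^1\Big(1-\frac{z-X(\omega)}{z-X(\omega')}\Big)^3d\omega'\le(1-\omega^{1/4})^4 .
$$

For $X(\omega)=0$ the resulting bound is trivial. Integrating its first and second powers over $\omega$ gives

$$
\int_0^z(z-x)^3G_1\,dM\le\frac{G_1^2(z)}{70},\qquad \int_0^z(z-x)^3G_1^2\,dM\le\frac{G_1^3(z)}{495}. \tag{15}
$$

Both constants are attained for linear $M$.

Write the first integral in (15) as $\kappa(z)G_1^2(z)$, and put $q=zG_1'/G_1$. By (8), $G_1(x)\le t^3G_1(z)$ with $t=x/z$. Since $t^2(1-t)\le4/27$,

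$$
\kappa G_1\le\frac4{27}\int_0^zx(z-x)^2dM=\frac4{81}(zG_1'-3G_1).
$$

Thus

$$
\kappa\le\frac1{70},\qquad q\ge3+\frac{81}4\kappa . \tag{16}
$$

Use $G_1(x)\le t^3G_1(z)$ once more. Since $M(x)/x$ is nonincreasing, Chebyshev's inequality with the weight $12t(1-t)^2$ gives

$$
I[MG_1^p]\le\frac{24\,G_1^{p+1}}{(3p+2)(3p+3)(3p+4)},\qquad p\ge0. \tag{17}
$$

**B. The first two iterations.** Since $u_j[G_1](x)\le x$ and $\gamma_j\le1$, the derivative of $M_j(u_j[G_1])$ is at least $M_j'(x)(1-G_1(x))$. Therefore

$$
0\le G_1-G\le G_1-G_2\le\kappa G_1^2\le G_1^2/70 . \tag{18}
$$

A bound that remains useful at large $z$ is also needed. Where $G_1\le70/3$, (18) gives $G_2\ge\frac23G_1$, and hence $G_1\le G_2+cG_2^2$ with $c=9/280$.

Beyond this region $G_2\ge140/9=1/(2c)$, so $(G_2+cG_2^2)/G_2^{4/3}$ is nondecreasing. The ratio $G_1/G_2^{4/3}$ is nonincreasing by (8), so the inequality persists. As $c<1/31$,

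$$
G_1\le G_2+G_2^2/31\qquad\text{for all }z. \tag{19}
$$

**C. Averages over the spectrum.** For $F\in\mathcal C$ and $0<x\le\infty$, let $\langle\cdot\rangle_F$ be the mean over $[0,x]$ with weight proportional to $e^{-\gamma_jF}$.

Pass to the variable $t=(\gamma_jF)^{1/3}$. By (8) the Jacobian $dz/dt$, continued by zero beyond $z=x$, is nonincreasing. Chebyshev's inequality with the weight $e^{-t^3}/B$ gives

$$
\langle(\gamma_jF)^p\rangle_F\le\mu_p=\tfrac13\cdot\tfrac43\cdots\big(p-\tfrac23\big). \tag{20}
$$

If also $F\ge G_2$, then (19) gives

$$
\langle(\gamma_jG_1)^p\rangle_F\le S_p(R_j),\qquad S_p(R)=\sum_{l=0}^p\binom pl\Big(\frac R{31}\Big)^l\mu_{p+l}. \tag{21}
$$

The values needed below are $\mu_3=28/27$, $S_3(1)<1.422$ and $S_4(1)<5.961$.

### 2.2 Final formulas

**A. One algebraic equation.** For one class, (13) reduces to $G_1(\Delta)=A^4$, and (14) can be sharpened.

Put $y=G_1(U)$, and take $\kappa$ and $q$ at $z=U$. From (9) and (19), $y<0.73$. Then (18) gives first $y<0.72$ and next $y\le B^3(1+0.73\kappa)$.

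The concave function $G_1^{1/4}$ lies below its tangent at $U$, so

$$
A\le y^{1/4}\Big[1-\frac q4\Big(1-\frac\Delta U\Big)\Big].
$$

Together with (16) and $\ln K<0.0536$, this gives

$$
1-\frac\Delta U\le\frac1q\ln\frac y{A^4}\le\frac{0.0536+0.73\kappa}{3+20.25\kappa}<0.0195<\frac1{51}.
$$

Therefore

$$
\Delta\le U\le1.02\,\Delta , \tag{22}
$$

and the value $1.01\Delta$ has an error of at most 1%. The factor 1.02 is nearly the best possible, since $U/\Delta=B/A^{4/3}>1.0179$ for constant $M$.

**B. One quadrature.** Put $\delta_j=x-u_j(x)$. The exact correction to the first iteration is

$$
G_1-G=I\Big[\sum_j\big(M_j(x)-M_j(x-\delta_j)\big)\Big].
$$

To first order $\delta_j=\gamma_j\int_0^xG_1dx'$, which suggests the approximate correction

$$
D(z)=3\sum_j\gamma_j\int_0^z(z-x)^2M_j'(x)\int_0^xG_1(x')\,dx'\,dx . \tag{23}
$$

For finitely many sorts, $D$ is a finite combination of powers and exponentials, as $G_1$ is. The remainder will now be bounded on both sides.

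For the lower bound, concavity gives $M_j(x)-M_j(u_j)\ge M_j'(x)\delta_j$. From $1-e^{-y}\ge y-y^2/2$ and (18),

$$
\delta_j\ge\gamma_j\int_0^x\Big(G_1-\frac{18}{35}G_1^2\Big)dx' .
$$

Moreover $M'(x)\int_0^xG_1^2dx'\le\int_0^xG_1^2\,dM$. The second inequality in (15) then gives

$$
G_1-G\ge D-\frac{18}{35\cdot495}\,G_1^3 .
$$

For the upper bound, the form (2) is used. The function $|M_j''|$ is nonincreasing. Also $v^2|M_j''(v)|\le\frac23M_j(v)$, because the maximum of $t^2/(e^t-1)$ is $0.647\ldots<2/3$. Taylor's formula gives

$$
M_j(x)-M_j(u_j)\le M_j'(x)\delta_j+\frac13\Big(\frac{\delta_j}{u_j}\Big)^2M_j(x).
$$

In the first term, $\delta_j\le\gamma_j\int_0^xG_1dx'$. For the second term put $y=\gamma_jG(x)$. By (8),

$$
\frac{u_j}x\ge\int_0^1e^{-yt^3}dt\ge\int_0^1\frac{1-yt^3/2}{(1+yt^3/4)^2}\,dt=\frac1{1+y/4}.
$$

The middle inequality follows from $e^{-\tau}\ge(1-\tau/2)/(1+\tau/2)$ when $\tau=yt^3\le2$, and is trivial otherwise. Thus $\delta_j/u_j\le G_1/4$. By (17), the second terms contribute at most $I[MG_1^2]/48\le G_1^3/1440$.

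Altogether,

$$
-\frac{2}{1925}\,G_1^3\le G_1-G-D\le\frac1{1440}\,G_1^3 . \tag{24}
$$

The approximate solution is now defined by

$$
\boxed{\ \hat u_j(z)=\int_0^ze^{-\gamma_jG_1}(1+\gamma_jD)\,dx,\qquad \hat N_s(z)=\eta_s\big(1-e^{-k_s\hat u_j(z)}\big).\ } \tag{25}
$$

No equation has to be solved to evaluate it.

To estimate its error, put $h=\gamma_j(G_1-G)$. By (18), $0\le h\le\gamma_jG_1^2/70$. Multiply the inequalities

$$
1+h\le e^h\le1+h+\tfrac12h^2e^h
$$

by $e^{-\gamma_jG_1}$ and use (24). This gives

$$
-\frac{2\gamma_jG_1^3}{1925}e^{-\gamma_jG_1}\le e^{-\gamma_jG}-e^{-\gamma_jG_1}(1+\gamma_jD)\le\frac{\gamma_jG_1^3}{1440}e^{-\gamma_jG_1}+\frac{\gamma_j^2G_1^4}{9800}e^{-\gamma_jG}.
$$

Integrate over $[0,z]$. Use (20) with $F=G_1$, (21) with $F=G$, and $u_j[G_1]\le u_j$. The result is

$$
-R_j^2\Big(\frac{\mu_3}{1440}+\frac{S_4(R_j)}{9800}\Big)\le\frac{\hat u_j}{u_j}-1\le\frac{2\mu_3R_j^2}{1925}. \tag{26}
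$$

In the setting of [2] one has $R_j=1$. Then, for every activity spectrum, every sort and every $0<z\le\infty$,

$$
\boxed{\ -0.00133\le\frac{\hat N_s(z)-N_s(z)}{N_s(z)}\le0.00108 .\ } \tag{27}
$$

This bound is fifteen times smaller than the estimate 0.02 of [2]. Since it holds for all $z$, it covers the cumulative size distribution of each sort as well as the final number of droplets.

The bound is also smaller than the worst errors of the explicit formulas in [5, 6]. For $M(v)=v$ one has

$$
G_1=\frac{z^4}4,\qquad D=\frac{z^8}{1120},\qquad \hat u(\infty)=\Big(1+\frac1{224}\Big)4^{1/4}A .
$$

Hence (26) gives $U>1.00338\cdot4^{1/4}A$. The value $\int_0^\infty e^{-G_1}dz$ used in [6] is therefore too small by more than 0.33%.

The rule of [5] takes a fixed multiple of the root of $G_1=1$. The correct multiple is $B$ for constant $M$, and it exceeds $1.00338A$ for linear $M$. Any fixed choice errs in $U$ by more than 0.9% in one of these two cases.

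### 2.3 Iteration procedure

**A. Start from the initial supersaturation.** Let $F,\tilde F\in\mathcal C$ and $F_\sigma=(1-\sigma)F+\sigma\tilde F$ for $0\le\sigma\le1$. Differentiation in $\sigma$ gives

$$
\Big|\ln\frac{u_j[F]}{u_j[\tilde F]}\Big|\le\gamma_j\sup_\sigma\big\langle|F-\tilde F|\big\rangle_{F_\sigma}. \tag{28}
$$

Suppose $|G_{n+1}-G_n|\le c_nG_1^{n+1}$, which holds for $n=1$ by (18). Apply (28) to these two iterations. The weight is nonincreasing, so the weighted mean of $G_1^{n+1}$ does not exceed its plain mean. By (8), the right side of (28) is then at most $c_nG_1^{n+1}(x)/(3n+4)$.

For $0<v\le v'\le x$, concavity gives $M_j(v')-M_j(v)\le M_j(x)\ln(v'/v)$. Hence

$$
|G_{n+2}-G_{n+1}|\le\frac{c_n}{3n+4}\,I[MG_1^{n+1}].
$$

By (17), the supposition holds for all $n\ge1$ with

$$
c_1=\frac1{70},\qquad c_{n+1}=c_n\Big/\binom{3n+7}4 . \tag{29}
$$

These constants satisfy $c_n\le(n!)^{-4}$. So the even and odd iterations in (6) converge locally uniformly to one limit. This limit solves (4), and by (6) it is the only solution.

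The solution lies between $G_n$ and $G_{n+1}$, so $|G-G_n|\le c_nG_1^{n+1}$. Both $G$ and $G_n$ are at least $G_2$. Then (28) and (21) give, for all $0<z\le\infty$,

$$
\Big|\ln\frac{u_j[G_n](z)}{u_j(z)}\Big|\le c_nR_j^nS_{n+1}(R_j). \tag{30}
$$

Since $S_{n+1}(R)\le(1+R/31)^{n+1}(2n+2)!$, the error is at most $C^n/(n!)^2$, where $C$ depends only on $R_j$. For one class, $c_2=1/14700$ and $c_3=c_2/715$ give errors below $10^{-4}$ and $6\cdot10^{-7}$.

**B. Start from the algebraic solution.** The bound (30) deteriorates when the $\Gamma_j$ are very different. In that case one can start from

$$
F_*=I\Big[\sum_jM_j(\min(x,\beta\Delta_j))\Big].
$$

By (14), $G\le F_*$. By (12) and (8), $KF_*(z)\le G(\beta z)\le\beta^4G(z)$.

The next step is a contraction argument in the ratio metric of Thompson [9]. Let $F\in\mathcal C$ and $F\le\tilde F\le rF$. By (8), $rF(x)\le F(r^{1/3}x)$, so

$$
u_j[\tilde F]\le u_j[F]\le r^{1/3}u_j[\tilde F].
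$$

Concavity of the $M_j$ then gives $T[\tilde F]\le T[F]\le r^{1/3}T[\tilde F]$. Each iteration thus divides the bound on the logarithmic error by three. As $\frac13\ln(\beta^4/K)<0.0281$,

$$
\Big|\ln\frac{u_j[T^nF_*](z)}{u_j(z)}\Big|\le0.0281\cdot3^{-n},\qquad n\ge0, \tag{31}
$$

for all $0<z\le\infty$, all spectra and all $\Gamma_j$.

&nbsp;

The results for the final numbers of droplets are collected below. Each new bound holds for all activity spectra.

| Values of $\Gamma$ | Method | Relative error |
|---|---|---|
| equal | mono-disperse solution [2] | estimated at 2%, can exceed 5% |
| equal | one algebraic equation (22) | at most 1% |
| equal | one quadrature (25) | below 0.14% |
| equal | second and third iterations (30) | below $10^{-4}$ and $6\cdot10^{-7}$ |
| arbitrary | algebraic equations (13) | below 1.8% |

There is no need to distinguish asymptotic cases, to assume a flat or wide spectrum, or to decide how the centers should be grouped into sorts. The bounds refer to the exact solution of (1) and say nothing about the physical approximations behind these equations. If a measured number of droplets differs from (25) by more than (26) allows, the cause must lie in the model, its parameters or the measurement.

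## References

[1] V. Kurasov, *Heterogeneous decay of metastable phase on various centers – 1*, arXiv:cond-mat/0210618.

[2] V. Kurasov, *Heterogeneous decay of metastable phase on various centers – 2*, arXiv:cond-mat/0210619.

[3] F. M. Kuni, A. P. Grinin, Kolloidn. Zh. **46**, 460 (1984), as cited in [5].

[4] F. M. Kuni, T. Yu. Novozhilova, I. A. Terent'ev, *Kinetics of heterogeneous condensation in the case when supersaturation is created instantaneously*, Theor. Math. Phys. **68**, 823 (1986).

[5] V. Kurasov, *Different approaches in the theory of the metastable phase decay on several types of heterogeneous centers*, arXiv:cond-mat/0001119.

[6] V. Kurasov, *Decay of metastable phase on heterogeneous centers with continuous activity*, arXiv:cond-mat/0010007.

[7] V. Kurasov, *Monodisperse approximation in the metastable phase decay*, arXiv:physics/0001072; see also arXiv:cond-mat/0001108 and cond-mat/0001112.

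[8] W. R. van Zwet, *Convex Transformations of Random Variables*, Mathematisch Centrum, Amsterdam (1964); R. E. Barlow, F. Proschan, *Statistical Theory of Reliability and Life Testing*, Holt, Rinehart and Winston, New York (1975).

[9] A. C. Thompson, *On certain contraction mappings in a partially ordered vector space*, Proc. Amer. Math. Soc. **14**, 438 (1963).
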